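\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\mathop{\mathbf{E}}\nolimits}
\newcommand{\pr}{\mathop{\mathbf{Pr}}\nolimits}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\gE}{\gamma_{\mathrm{E}}}
\newcommand{\best}{\alpha^{*}}

\title{An Optimal Prior Robust Algorithm for Online Matching\\ with Adversarial Stochastic Input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well contracts can be filled online when requests form a Poisson stream whose distribution is \emph{unknown} and is changed over time by an adversary who watches the stream. This is a version of the adversarial stochastic input model of Devanur, Jain, Sivan and Wilkens. Their guarantees need every request to be small compared with every budget. Here a single request may exhaust a budget.

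Suppose that each distribution the adversary uses would allow the contracts to be filled in hindsight. We show that the best possible fill rate is exactly
\[
\best=1-\tfrac12e^{-\gE}=0.7192\ldots,
\]
where $\gE$ is Euler's constant. It is attained by a rule that knows nothing about the distributions: advertiser $i$, of weight $w_i$, draws one uniform number $u_i$ and bids $w_iu_i^{1-t}$ at time $t\in[0,1]$. For equal weights this rule is Ranking. The guarantee holds when requests have several slots, or are arbitrary matroids, and it degrades continuously as the contracts become infeasible. The matching impossibility result uses multi-slot requests, and holds even if the current distribution is announced.

For single-slot requests we also remove the feasibility assumption. Given one number per advertiser and distribution, an algorithm obtains an $\best$ fraction of the time average of the hindsight optima.
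\end{abstract}

\section{Introduction \& Summary of Results}

Online allocation is usually studied under one of two extreme views of the input. If the requests are arbitrary, then even for bipartite matching the best competitive ratio is $1-1/e$~\cite{KVV90}. If they are drawn independently from one known distribution, the best ratio for matching is $1-e^{1-e}\approx0.8206$, as D\"utting, Feldman and Molina recently proved~\cite{DFM26}. Real traffic fits neither view. It is random, but its distribution drifts and is poorly known.

Devanur, Jain, Sivan and Wilkens~\cite{DJSW19} proposed the \emph{adversarial stochastic input} (ASI) model for this situation. An adversary adaptively chooses the distribution of each request, and the algorithm is compared with what these distributions would allow. They obtain a $1-\epsilon$ fraction of their benchmarks when $\gamma$, the largest share of a budget that one request can consume, is $O(\epsilon^2/\log(n/\epsilon))$. For unrestricted $\gamma$ they show that greedy gets $1-1/e$ for Adwords with i.i.d.\ requests, and they note that it is open whether other algorithms do better.

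This paper studies the ASI model at $\gamma=1$, the case of online matching. We ask whether randomness in the input still helps when requests are large and the distribution is both unknown and moving, and by how much. Formal statements are in Section~\ref{sec:prelim}.

\paragraph*{First Result: A Prior Robust Algorithm that Beats $1-1/e$}
We consider guaranteed delivery. Advertiser $i$ has a contract of weight $w_i$ for one impression, and a request may carry one slot, several slots, or any matroid constraint on the advertisers it can serve together. A seller normally signs contracts that its traffic can fill, so the natural benchmark is their total weight. \emph{Our first result (Theorem~\ref{thm:main}) is that the rule ``serve the highest bids $w_iu_i^{1-t}$'' leaves at most an $e^{-\gE}/2\approx0.2807$ fraction of the weight unfilled, plus the time average of what the hindsight optimum itself leaves unfilled.}

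\paragraph*{Second Result: The Constant is Optimal}
\emph{Our second result (Theorem~\ref{thm:lb}) is that no algorithm fills more than an $\best$ fraction.} This holds with unit weights and multi-slot requests, when every distribution can fill almost all contracts, and even if the algorithm is told the current distribution. So $\best$ is the exact value of the problem.

\paragraph*{Significance}
\begin{enumerate}[leftmargin=*]
\item To our knowledge this is the first ratio above $1-1/e$ in the ASI model with large requests. Random-order results do not apply, because an ASI sequence need not be exchangeable.
\item Knowing the current distribution does not improve the worst-case fill rate. In particular Ranking, which is optimal for arbitrary input, is also optimal here for equal weights.
\item The assumptions are needed. Section~\ref{sec:special} shows that no ratio above $1-1/e$ is possible against the LP benchmark, or if the adversary sees the allocations, or if only the total value of each distribution is guaranteed.
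\end{enumerate}

\paragraph*{Third Result: Arbitrary Instances from a Few Parameters}
The stronger ASI guarantees of~\cite{DJSW19}, and the Adwords algorithm of Devanur, Sivan and Azar~\cite{DSA12}, use a few statistics of an optimal solution in place of the distribution. We do the same to drop feasibility. \emph{Our third result (Theorem~\ref{thm:general}) is that, for single-slot requests, it suffices to know for each advertiser and time the probability that the hindsight optimum of the current distribution serves that advertiser. One then gets an $\best$ fraction of the time-averaged hindsight optimum on every instance.}

\paragraph*{What is Not Proved}
We do not handle general edge weights or general Adwords bids. Our impossibility result needs multi-slot requests, so the best constant for single-slot requests may exceed $\best$. We also do not prove that the parameter-free rule is $\best$-competitive on i.i.d.\ instances whose optimum is far from filling the contracts. All results are stated for Poisson arrivals.

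\paragraph*{High Level Description of Techniques}
Fix the input and all seeds except $u_i$. Then $i$ is still unserved exactly when $u_i$ is below a cutoff. We use a potential function of the cutoffs, built from the Dickman distribution, and set the bids equal to its derivative. The analysis reduces to one inequality. If advertiser $i$ is unserved and bids above a given level with conditional probability $p_i$, then such advertisers should be served at total rate at least $\sum_ip_i(1+\ln(1/p_i))$.

For \emph{independent} events, this inequality follows from comparing the hindsight optimum with a problem in which advertisers have exponential demands. Our events are strongly dependent, and we overcome this in two ways. For the first result, we reflect the seed of every unserved advertiser in the interval below its cutoff. The reflected seeds are again independent and uniform, and the high bidders now have the smallest ones. For the third result, we prove a decoupling inequality for Ranking-type algorithms by counting sources and sinks in a confluent system of moves.

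\paragraph*{Related Work}
Ranking is due to Karp, Vazirani and Vazirani~\cite{KVV90} and its weighted form to Aggarwal et al.~\cite{AGKM11}. Cutoffs are standard in its analysis~\cite{DJK13}, and time-dependent bids appear in Huang et al.~\cite{HTWZ19}. With random order, and hence with unknown i.i.d.\ requests, Ranking achieves $0.696$~\cite{MY11}, and Peng and Tang obtain $0.698$ with vertex weights~\cite{PT26}. In random order Ranking cannot exceed $0.727$~\cite{KMT11}. Known non-identical distributions are studied in~\cite{TWW22,CHS24}, and multi-slot pages in~\cite{DHKMY13}.

The closest work technically is~\cite{DFM26}, which shows that the expected optimum with single-slot Poisson requests equals an expected optimum with exponential demands. We need one direction of this identity for matroid requests and prove it in Lemma~\ref{lem:exp}. Afshinmehr and Ashuri~\cite{AA26} exploit the memorylessness of these demands for known distributions with edge weights, and our reflection plays a similar role. The measure $d\rho/\rho$ in our potential is the extreme profile of the natural LP of Huang and Shu~\cite{HS21}. The confluence argument is the classical diamond lemma~\cite{New42,Eri96}. The property it rests on resembles the extremal condition in partial rejection sampling~\cite{GJL19}.

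\section{Preliminaries \& Main Results}\label{sec:prelim}

\subsection{Allocation Framework}
There are $n$ advertisers. Advertiser $i$ has weight $w_i>0$ and wants one impression. A request of type $j$ is a matroid on $[n]$ with rank function $r_j$. On its arrival the algorithm irrevocably picks an independent set and serves the advertisers in it. The profit $\alg$ is the total weight of the advertisers served at least once. A \emph{$k$-slot} request with eligible set $J$ has $r_j(S)=\min(k,|S\cap J|)$. Single-slot requests give vertex-weighted online bipartite matching. For a vector $x$ we write $x(S)=\sum_{i\in S}x_i$.

Suppose that $N_j$ requests of type $j$ are given. By the matroid union theorem~\cite[Chapter 42]{Sch03}, the sets of advertisers that can be served together form a matroid, in which a set $T$ has rank
\begin{equation}\label{eq:union}
\min_{S\subseteq T}\Big[\sum_jN_jr_j(S)+|T\setminus S|\Big].
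\end{equation}

\paragraph*{Hindsight Optimum of a Distribution}
A \emph{distribution} is a vector $\lambda\ge0$ of arrival rates, one for each of the finitely many types. Let the $N_j$ be independent Poisson variables with means $\lambda_j$. We write $R_\lambda(T)$ for the expectation of~\eqref{eq:union}, and $\opt_\lambda(T)$ for the expected maximum weight of a servable subset of $T$. Since greedy is optimal on a matroid,
\begin{equation}\label{eq:layers}
\opt_\lambda(T)=\int_0^\infty R_\lambda(\{i\in T:w_i>v\})\,dv .
\end{equation}
We also write $F_\lambda(S)=\sum_j\lambda_jr_j(S)$.

\subsection{Adversarial Stochastic Input}
Time runs over $[0,1]$. At time $t$ the adversary chooses a distribution $\lambda(t)$, and requests of type $j$ arrive at rate $\lambda_j(t)$. The rates are bounded. They may depend on the algorithm's description and on the types and times of all requests before $t$. The adversary does not see the algorithm's coins or its allocations. Thus the \emph{input}, meaning the requests together with the rates, is independent of the algorithm's coins. A constant $\lambda(t)$ gives the Poisson version of the unknown i.i.d.\ model.

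\subsection{Optimal Prior Robust Algorithm}
All our algorithms have the following form. Each \emph{bid function} $b_i(t,u)$ takes values in $[0,1]$ and is nondecreasing in $u$.

\begin{algorithm}[h]
\caption{: Ranking with time-dependent bids}\label{alg:rank}
\begin{algorithmic}[1]
\STATE Draw independent uniform seeds $u_1,\dots,u_n\in(0,1)$.
\FOR{each request, of type $j$ and arriving at time $t$}
\STATE Let each unserved advertiser $i$ bid $w_ib_i(t,u_i)$.
\STATE Scan these advertisers in decreasing order of bid, breaking ties toward larger seeds. Select each one that keeps the selected set independent in matroid $j$.
\STATE Serve the selected advertisers.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Run Algorithm~\ref{alg:rank} with bids $w_iu_i^{1-t}$. For every adversary and every fixed set $T$ of advertisers,
\[
\ex[\alg]\ \ge\ \best\,w(T)-\ex\int_0^1\big(w(T)-\opt_{\lambda(t)}(T)\big)\,dt .
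\]
In particular, if $\opt_{\lambda(t)}(T)\ge(1-\eta)\,w(T)$ always holds, then $\ex[\alg]\ge(\best-\eta)\,w(T)$. The algorithm needs no information about the distributions or about $T$.
\end{theorem}

\begin{theorem}\label{thm:lb}
For every $\eta>0$ there is an $n$ with the following property. For every randomized algorithm on $n$ unit-weight advertisers, even one that is told $\lambda(t)$ at time $t$, there is an adversary using only multi-slot requests such that $\opt_{\lambda(t)}([n])\ge(1-\eta)n$ always holds and $\ex[\alg]\le(\best+\eta)n$.
\end{theorem}

\subsection{Arbitrary Instances with Single-Slot Requests}
Call $q\in[0,1]^n$ \emph{feasible} for $\lambda$ if $q(T)\le R_\lambda(T)$ for every $T$. For example, $q_i$ may be the probability that the hindsight optimum for $\lambda$ serves $i$, or any underestimate of it. With the exact probabilities, $\sum_iw_iq_i=\opt_\lambda([n])$.

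\begin{theorem}\label{thm:general}
Suppose that all requests have one slot. Suppose that the algorithm is given in advance measurable functions $q_i:[0,1]\to[0,1]$ such that $q(t)$ is always feasible for $\lambda(t)$. Then Algorithm~\ref{alg:rank}, with bid functions $b_i=b_{q_i}$ as defined below, satisfies
\[
\ex[\alg]\ \ge\ \best\sum_iw_i\int_0^1q_i(t)\,dt .
\]
\end{theorem}

\subsection{Dickman Sums}
Given a measurable $q:[0,1]\to[0,1]$, take a Poisson process of points $(s,\rho)\in(0,1]^2$ with intensity $\ind[\rho>1-q(s)]\,ds\,d\rho/\rho$. Let $D_q(t)$ be the sum of $\rho$ over the points with $s>t$. Define
\[
b_q(t,u)=\pr[D_q(t)\le u],\qquad V_q(t,a)=\ex\big[(a-D_q(t))^+\big]=\int_0^ab_q(t,u)\,du .
\]
Both vanish when the second argument is negative, and $V_q(1,a)=a$ for $a\ge0$. The function $V_q$ is Lipschitz in $t$. The backward equation for a compound Poisson process gives, for almost every $t$,
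\begin{equation}\label{eq:backward}
\partial_tV_q(t,a)=\int_{1-q(t)}^1\big(V_q(t,a)-V_q(t,a-\rho)\big)\frac{d\rho}{\rho}
=\int_{1-q(t)}^1\int_0^\rho b_q(t,a-z)\,dz\,\frac{d\rho}{\rho}.
\end{equation}
For $q\equiv1$, the variable $D_1(t)$ has the generalized Dickman law with parameter $1-t$. The classical formula for this law on $[0,1]$~\cite[Chapter 4]{ABT03} is
\begin{equation}\label{eq:dickman}
b_1(t,u)=c(t)\,u^{1-t}\quad(0<u\le1),\qquad\text{where }c(t)=\frac{e^{-\gE(1-t)}}{\Gamma(2-t)}\le1 .
\end{equation}
Hence $V_1(0,1)=e^{-\gE}/2$ and $\ex\min(1,D_1(0))=\best$. Finally, for numbers $p,q\in[0,1]$ put
\[
\psi_q(p)=\int_{1-q}^1\min(\rho,p)\,\frac{d\rho}{\rho},\qquad
\phi(p)=\psi_1(p)=p\Big(1+\ln\frac1p\Big)=\int_0^p\ln\frac1z\,dz .
\]

\section{Optimal Prior Robust Online Algorithm}\label{sec:alg}
We prove Theorem~\ref{thm:main} in four steps. Section~\ref{sec:cutoffs} describes how the run depends on the seeds. Section~\ref{sec:potential} reduces the guarantee to an inequality at a single time. Section~\ref{sec:exp} extracts what the hindsight optimum says about a distribution, and Section~\ref{sec:reflect} applies it to the algorithm. The first three steps are used again in Section~\ref{sec:general}.

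\subsection{Cutoffs}\label{sec:cutoffs}
We use three standard properties of the greedy scan in a matroid.
\begin{enumerate}[label=(G\arabic*)]
\item A candidate is rejected exactly when it is spanned by the selected candidates ahead of it. Deleting a rejected candidate does not change the selection.
\item A rejected candidate is still rejected if more candidates are added.
\item For every $v$, the selected candidates bidding above $v$ form a basis of all candidates bidding above $v$.
\end{enumerate}

Fix the input and a time $t$, and consider only the requests before $t$. Call an advertiser \emph{free} if these requests did not serve it. For $i\notin T$, run the algorithm with only the advertisers of $T$ present. Consider the seeds $u_i$ for which, at every request, $i$ is spanned by the advertisers selected in this run that would be ahead of $i$. Lowering $u_i$ only moves $i$ back in the order, so these seeds form an initial segment of $(0,1)$. Let $a_i(T)$ be its length. It depends only on the input and on the seeds of $T$. The \emph{cutoff} of $i$ is $a_i=a_i([n]\setminus\{i\})$, and it does not depend on $u_i$.

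\begin{lemma}\label{lem:cutoff}
Parts (a) and (b) hold for almost all seeds, and part (c) for all distinct seeds.
\begin{enumerate}[label=(\alph*)]
\item Advertiser $i$ is free if and only if $u_i<a_i$.
\item The served set equals $T$ if and only if the run on $T$ serves all of $T$ and $u_i<a_i(T)$ for every $i\notin T$. In that case $a_i=a_i(T)$ for every $i\notin T$.
\item If $i$ is free, then every other free advertiser stays free when $u_i$ is changed.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (G1), the runs with and without $i$ agree until $i$ is selected. This happens at the first request at which $i$ is not spanned by the selected advertisers ahead of it.

(b) Suppose that the served set is $T$. By (G1), deleting advertisers outside $T$ changes no selection. So the run on $T$ serves all of $T$, and $a_i=a_i(T)$ for $i\notin T$. Part (a) gives $u_i<a_i(T)$. Conversely, suppose that $u_i<a_i(T)$ for all $i\notin T$. By induction over the requests, and over the scan within each request, the full run rejects everyone outside $T$ and makes the same selections as the run on $T$.

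(c) Since $i$ is free, the run makes the same selections as the run without $i$. Now add $i$ back with any seed. By (G2) and induction over the requests, the set of unserved advertisers always contains the corresponding set in the run without $i$.
\end{proof}

For a level $v>0$, define the \emph{good set} and its conditional probabilities by
\[
G_v=\{i:\ i\text{ is free and }w_ib_i(t,u_i)>v\},\qquad p_i(v)=\pr[i\in G_v\mid\text{input},\,(u_k)_{k\ne i}].
\]
By Lemma~\ref{lem:cutoff}(a), $i\in G_v$ exactly when $u_i\in(a_i-p_i(v),a_i)$, up to a null set. For $\rho\in(0,1]$, computing the area of $\{(v,z):0<z<\min(\rho,a_i),\ 0<v<w_ib_i(t,a_i-z)\}$ in two ways gives
\begin{equation}\label{eq:area}
\int_0^\infty\min(\rho,p_i(v))\,dv=w_i\int_0^{\min(\rho,a_i)}b_i(t,a_i-z)\,dz .
\end{equation}
When the time matters we write $a_i^t$, $G_v^t$ and $p_i^t(v)$.

\subsection{The Potential Function}\label{sec:potential}
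\begin{lemma}\label{lem:potential}
Suppose that $b_i=b_{q_i}$ for every $i$ in a fixed set $T$. Then
\[
\ex[\alg]\ \ge\ \sum_{i\in T}w_i\ex\min(1,D_{q_i}(0))
+\ex\int_0^1\!\!\int_0^\infty\Big[F_{\lambda(t)}(G_v^t)-\sum_{i\in T}\psi_{q_i(t)}(p_i^t(v))\Big]\,dv\,dt .
\]
\end{lemma}
\begin{proof}
Let $B_i$ be the bid with which $i$ is served, and $0$ if $i$ is never served. Take $i\in T$, and fix the input and the other seeds. The cutoff $a_i^t$ starts at $1$ and decreases only at arrivals. We follow the potential $w_iV_{q_i}(t,a_i^t)$.

It starts at $w_iV_{q_i}(0,1)$. It ends at $w_ia_i^1$, which is $w_i$ times the conditional probability that $i$ is never served. Suppose that an arrival at time $t$ lowers the cutoff from $a$ to $a'$. This request serves $i$ exactly when $u_i\in(a',a)$, and the potential drops by $w_i\int_{a'}^ab_i(t,u)\,du$. So the drops add up to the conditional expectation of $B_i$. Between arrivals, by~\eqref{eq:backward} and~\eqref{eq:area}, the potential grows at rate $\int_0^\infty\psi_{q_i(t)}(p_i^t(v))\,dv$. Since $1-V_{q_i}(0,1)=\ex\min(1,D_{q_i}(0))$, taking expectations gives
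\[
w_i\pr[i\text{ is served}]=w_i\ex\min(1,D_{q_i}(0))+\ex B_i-\ex\int_0^1\!\!\int_0^\infty\psi_{q_i(t)}(p_i^t(v))\,dv\,dt .
\]
For $i\notin T$ we use $w_i\pr[i\text{ is served}]\ge\ex B_i$, which holds because $b_i\le1$.

It remains to sum the $B_i$. By (G3), a request of type $j$ at time $t$ selects bids of total value $\int_0^\infty r_j(G_v^t)\,dv$. The set $G_v^t$ is determined by the seeds and the earlier requests. The input is independent of the seeds, so type $j$ arrives at rate $\lambda_j(t)$ even conditionally on them. Therefore $\sum_i\ex B_i=\ex\int_0^1\int_0^\infty F_{\lambda(t)}(G_v^t)\,dv\,dt$.
\end{proof}

\subsection{From the Hindsight Optimum to Exponential Demands}\label{sec:exp}
\begin{lemma}\label{lem:exp}
Let $Z_i$, $i\in T$, be independent exponential variables of mean $1$. Then
\[
R_\lambda(T)\le\ex\min_{S\subseteq T}\big[F_\lambda(S)+Z(T\setminus S)\big].
\]
Consequently every random set $S\subseteq T$, however it depends on $Z$, satisfies
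\begin{equation}\label{eq:exp}
\ex F_\lambda(S)\ \ge\ R_\lambda(T)-\sum_{i\in T}\big(1-\ex[Z_i\ind(i\in S)]\big).
\end{equation}
\end{lemma}
\begin{proof}
For nonnegative vectors $N$ and $K$ let
\[
f(N,K)=\min_{S\subseteq T}\Big[\sum_jN_jr_j(S)+K(T\setminus S)\Big].
\]
For $\theta\ge1$, let $N_j$ be Poisson with mean $\theta\lambda_j$, and let $K_i$ be geometric on $\{1,2,\dots\}$ with mean $\theta$, all independent. Put $h(\theta)=\ex f(N,K)$. By~\eqref{eq:union}, $h(1)=R_\lambda(T)$. The function $f$ is Lipschitz and positively homogeneous, so $h(\theta)/\theta\to\ex f(\lambda,Z)$ as $\theta\to\infty$. It is thus enough to show that $\theta h'(\theta)\ge h(\theta)$.

The geometric probabilities $P(k)=\theta^{-1}(1-\theta^{-1})^{k-1}$ satisfy $\theta\,\partial_\theta P(k)=(k-1)P(k-1)-kP(k)$. Since $f$ grows at most linearly, we may differentiate term by term. With the corresponding formula for Poisson variables we obtain
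\[
\theta h'(\theta)=\ex\Big[\sum_jN_j\big(f(N,K)-f(N-e_j,K)\big)+\sum_{i\in T}K_i\big(f(N,K+e_i)-f(N,K)\big)\Big].
\]
The function minimized in $f(N,K)$ is submodular in $S$, so the union $S^*$ of all its minimizers is a minimizer. Using $S^*$ in $f(N-e_j,K)$ shows that the $j$th difference in the first sum is at least $r_j(S^*)$.

The differences in the second sum are nonnegative. If $i\notin S^*$, then raising $K_i$ by one raises the value of every minimizer by one. All other sets already had value at least $f(N,K)+1$, by integrality. So the $i$th difference equals $1$. Hence the bracket is at least $\sum_jN_jr_j(S^*)+K(T\setminus S^*)=f(N,K)$, as required.
\end{proof}

\subsection{Reflecting the Seeds}\label{sec:reflect}
To apply~\eqref{eq:exp} we need independent demands that are large on the good set. Fix the input and a time $t$, and define
\[
u_i'=\begin{cases}a_i-u_i&\text{if $i$ is free,}\\ u_i&\text{otherwise,}\end{cases}
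\qquad Z_i=\ln\frac1{u_i'} .
\]

\begin{lemma}\label{lem:reflect}
Given the input, the $Z_i$ are independent exponential variables of mean $1$, and $\ex[Z_i\ind(i\in G_v)]=\ex\phi(p_i(v))$ for all $i$ and $v$.
\end{lemma}
\begin{proof}
Partition the cube of seeds according to the served set $T$. By Lemma~\ref{lem:cutoff}(b), the part belonging to $T$ is described, up to a null set, by a condition on the seeds of $T$ and by the conditions $u_i\in(0,a_i(T))$ for $i\notin T$. The numbers $a_i(T)$ depend only on the seeds of $T$. On this part, the map $u\mapsto u'$ fixes the seeds of $T$ and reflects each interval $(0,a_i(T))$. It therefore maps the part onto itself and preserves volume. So $u'$ is uniform on the cube.

For the second claim, fix all seeds but $u_i$. Then
\[
\ex[Z_i\ind(i\in G_v)]=\int_{a_i-p_i(v)}^{a_i}\ln\frac1{a_i-u}\,du=\phi(p_i(v)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
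Multiplying all bids by $c(t)$ does not change the algorithm. By~\eqref{eq:dickman} we may thus take every bid function to be that of the profile $q\equiv1$. Fix the input, a time $t$ and a level $v$, and write $\lambda=\lambda(t)$. Let $T_v=\{i\in T:c(t)w_i>v\}$. Advertisers in $T\setminus T_v$ have $p_i(v)=0$. Apply~\eqref{eq:exp} to the subset $G_v\cap T_v$ of $T_v$, with the demands of Lemma~\ref{lem:reflect}. Since $F_\lambda$ is monotone,
\[
\ex\Big[F_\lambda(G_v)-\sum_{i\in T}\phi(p_i(v))\Big]\ \ge\ R_\lambda(T_v)-|T_v| .
\]
By~\eqref{eq:layers}, the right side integrates over $v$ to $-c(t)\big(w(T)-\opt_\lambda(T)\big)$. Lemma~\ref{lem:potential} now gives
\[
\ex[\alg]\ \ge\ \best w(T)-\ex\int_0^1c(t)\big(w(T)-\opt_{\lambda(t)}(T)\big)\,dt,
\]
and $c(t)\le1$ finishes the proof.
\end{proof}

\section{Proof of Optimality of the Online Algorithm}\label{sec:lb}
In this section we prove Theorem~\ref{thm:lb}.

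\paragraph*{Overview}
The adversary groups together advertisers that are about equally likely to have been served. Each request is eligible for a random part of one group, and has slots for a $\rho$ fraction of that part. In hindsight almost everyone can be served, by using for each advertiser its request with the largest $\rho$. Online, the best response is to spread the slots evenly. Each advertiser's probability of being served then grows like a Dickman sum, and whatever exceeds $1$ is wasted.

\paragraph*{The Distributions}
Fix parameters $\Delta>0$ and $\delta\in(0,1)$, integers $L$ and $K$, and a multiple $n$ of $K$. Put $\rho_\ell=e^{-\ell\Delta}$ for $0\le\ell<L$. A partition of the advertisers into blocks of size $K$ defines a distribution as follows. For each block and each $\ell$, requests of \emph{class} $\ell$ arrive at rate $\Delta/\delta$. Such a request has $k_\ell=\lfloor\rho_\ell\delta K\rfloor$ slots. Its eligible set contains each member of the block independently with probability $\delta$.

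\begin{lemma}\label{lem:lbopt}
For fixed $\Delta$ and $L$, these distributions satisfy
\[
\liminf_{\delta\to0}\ \liminf_{K\to\infty}\ \opt_\lambda([n])/n\ \ge\ 1-e^{-L\Delta}.
\]
\end{lemma}
\begin{proof}
Consider one block, and list its requests in increasing order of class. Let each request serve as many as it can of those eligible advertisers that were eligible for no earlier request in the list. For the request with $s$ predecessors, the number of such advertisers is binomial with parameters $K$ and $\delta(1-\delta)^s$. Let $\ell(s)$ be the class of this request. Given the number of requests of each class, the fraction of the block served converges in probability, as $K\to\infty$, to
\[
\sum_s\delta\min\big(\rho_{\ell(s)},(1-\delta)^s\big).
\]
As $\delta\to0$, the number of requests of each class, multiplied by $\delta$, converges in probability to $\Delta$. So the sum converges in probability to
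\[
\sum_{\ell<L}\int_{\ell\Delta}^{(\ell+1)\Delta}\min(\rho_\ell,e^{-y})\,dy=1-e^{-L\Delta}.
\]
All these fractions lie in $[0,1]$, so their expectations converge too.
\end{proof}

\paragraph*{The Adversary}
Fix an algorithm. Let $x_i(t)$ be the probability, over the algorithm's coins, that $i$ is served before $t$, given the input before $t$. The adversary can compute these numbers, and they change only at arrivals. It sorts the advertisers by $x_i(t)$, cuts the sorted list into consecutive blocks of size $K$, and uses the distribution of this partition. Let $\mathrm{osc}(B)$ be the difference between the largest and smallest $x_i(t)$ in block $B$. The blocks are consecutive, so $\sum_B\mathrm{osc}(B)\le1$.

\begin{lemma}\label{lem:lbalg}
Against this adversary, $\displaystyle\frac{\ex[\alg]}n\le e^{\Delta}\best+L\Delta\Big(\frac Kn+\frac1{\sqrt{\delta K}}\Big)$.
\end{lemma}
\begin{proof}
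Let $\widetilde D(t)$ be the sum of the jumps during $(t,1]$ of a process that jumps by each $\rho_\ell$ at rate $\Delta$. Put $U(t,x)=\ex\min(1,x+\widetilde D(t))$. As a function of $x\ge0$ it is concave, nondecreasing and $1$-Lipschitz. Moreover
\begin{equation}\label{eq:U}
\partial_tU(t,x)=-\Delta\sum_\ell\big(U(t,x+\rho_\ell)-U(t,x)\big).
\end{equation}
We follow $\sum_iU(t,x_i(t))$. It starts at $nU(0,0)$, and its final value has expectation $\ex[\alg]$.

Suppose that a request of class $\ell$ arrives in block $B$ with eligible set $J$. We omit $t$ from the notation. The request raises $x_i$ by some $z_i\ge0$ for $i\in J$, with $\sum_iz_i\le k_\ell$, and changes no other $x_i$. Let $\bar x=\max_{i\in B}x_i$, and let $\sigma\in[0,1]$ be a supergradient of $U$ at $\bar x+\rho_\ell$. Then
\begin{align*}
\sum_{i\in J}U(x_i+z_i)\le\sum_{i\in J}U(\bar x+z_i)
&\le|J|\,U(\bar x+\rho_\ell)+\sigma\Big(\sum_{i\in J}z_i-\rho_\ell|J|\Big)\\
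&\le\sum_{i\in J}U(x_i+\rho_\ell)+|J|\,\mathrm{osc}(B)+(k_\ell-\rho_\ell|J|)^+ .
\end{align*}
The last term has expectation at most $\ex\big|\delta K-|J|\big|\le\sqrt{\delta K}$. So requests of class $\ell$ in block $B$ raise the sum at expected rate at most
\[
\frac\Delta\delta\Big[\delta\sum_{i\in B}\big(U(x_i+\rho_\ell)-U(x_i)\big)+\delta K\,\mathrm{osc}(B)+\sqrt{\delta K}\Big].
\]
Sum this over $\ell$ and over the $n/K$ blocks. The first terms cancel against~\eqref{eq:U}, which leaves a drift of at most $L\Delta\big(K+n/\sqrt{\delta K}\big)$.

It remains to bound $U(0,0)$. Take a Poisson process of rate $1$ on $[0,\infty)$, with points $y$. Then $D_1(0)$ has the law of $\sum_ye^{-y}$. The variable $\widetilde D(0)$ has the law of $\sum_{y<L\Delta}e^{-\Delta\lfloor y/\Delta\rfloor}$, which is at most $e^\Delta\sum_ye^{-y}$. Hence $U(0,0)\le e^\Delta\ex\min(1,D_1(0))=e^\Delta\best$.
\end{proof}

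Theorem~\ref{thm:lb} follows from the two lemmas by choosing, in this order, $\Delta$ small, $L$ large, $\delta$ small, $K$ large and $n$ large. Announcing $\lambda(t)$ does not affect the argument, since $\lambda(t)$ is a function of the earlier requests.

\section{Arbitrary Instances with Single-Slot Requests}\label{sec:general}
In this section we prove Theorem~\ref{thm:general}. Let $J_j$ be the eligible set of type $j$. When the optimum serves an advertiser only part of the time, the right way to apply Lemma~\ref{lem:exp} depends on the value of $p_i(v)$. That value is correlated with the reflected seeds of the other advertisers, so reflection no longer suffices. We instead show that the good set may be replaced by one drawn \emph{independently} with the probabilities $p_i(v)$.

\begin{lemma}\label{lem:diamond}
For every fixed input, time $t$, level $v$ and set $J$ of advertisers,
\[
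\pr[G_v\cap J=\emptyset]\ \le\ \ex\prod_{i\in J}\big(1-p_i(v)\big).
\]
\end{lemma}
\begin{proof}
Give each $i\in J$ two independent seeds, and every other advertiser one. A vector $\sigma\in\{0,1\}^J$ chooses one seed for each $i\in J$. Write $\sigma\oplus i$ for $\sigma$ with coordinate $i$ flipped. Let $A(\sigma)$ be the set of $i\in J$ that are good under $\sigma$, and let $A'(\sigma)=\{i\in J:i\in A(\sigma\oplus i)\}$.

For each fixed $\sigma$, the probability that $A(\sigma)=\emptyset$ is the left side of the lemma. Given the seeds chosen by $\sigma$ and the seeds outside $J$, the events $i\in A'(\sigma)$ are independent and have probabilities $p_i(v)$. So the probability that $A'(\sigma)=\emptyset$ is the right side. It therefore suffices to show that, for every outcome with distinct seeds,
\begin{equation}\label{eq:count}
\#\{\sigma:A(\sigma)=\emptyset\}\ \le\ \#\{\sigma:A'(\sigma)=\emptyset\}.
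\end{equation}

Allow a \emph{move} from $\sigma$ to $\sigma\oplus i$ whenever $i\in A(\sigma)$. The left side of~\eqref{eq:count} counts the \emph{terminal} vectors, which have no move out. The right side counts the vectors with no move in. Suppose that $i\ne k$ both lie in $A(\sigma)$. By Lemma~\ref{lem:cutoff}(c), $k\in A(\sigma\oplus i)$ and $i\in A(\sigma\oplus k)$. So two different moves from $\sigma$ can always be continued by one move each to a common vector.

We claim that if some sequence of $d$ moves leads from $\sigma$ to a terminal vector $\tau$, then every maximal sequence from $\sigma$ has $d$ moves and ends at $\tau$. This is clear for $d=0$. For $d\ge1$, let the given sequence begin with $\sigma\to\sigma_1$, and let $\sigma\to\sigma_2$ be another move. Both $\sigma_1$ and $\sigma_2$ move to a common $\sigma_3$. By induction at $\sigma_1$, the vector $\sigma_3$ reaches $\tau$ in $d-2$ moves. So $\sigma_2$ reaches $\tau$ in $d-1$ moves, and induction at $\sigma_1$ and $\sigma_2$ proves the claim.

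For each terminal $\tau$, choose among the vectors that reach $\tau$ one that needs the most moves. It has no move in, since a predecessor would need one more. By the claim, different terminals choose different vectors. This proves~\eqref{eq:count}.
\end{proof}

\begin{lemma}\label{lem:product}
If $q$ is feasible for $\lambda$, then for every $p\in[0,1]^n$,
\[
\sum_j\lambda_j\Big(1-\prod_{i\in J_j}(1-p_i)\Big)\ \ge\ \sum_i\psi_{q_i}(p_i).
\]
\end{lemma}
\begin{proof}
Advertisers with $p_i=0$ can be ignored. Put $p_i'=\max(p_i,1-q_i)$ and $\xi_i=p_i/p_i'$. Evaluating the integral that defines $\psi$, separately for $p_i\ge1-q_i$ and $p_i<1-q_i$, gives
\[
\psi_{q_i}(p_i)=\xi_i\big(\phi(p_i')-1+q_i\big).
\]
Let the $Z_i$ be independent exponentials of mean $1$, and let $S=\{i:Z_i>\ln(1/p_i')\}$. This set contains each $i$ independently with probability $p_i'$, and $\ex[Z_i\ind(i\in S)]=\phi(p_i')$. For $s\in(0,1)$ let $T_s=\{i:\xi_i>s\}$. By~\eqref{eq:exp} and feasibility,
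\[
\ex F_\lambda(S\cap T_s)\ \ge\ \sum_{i\in T_s}\big(\phi(p_i')-1+q_i\big).
\]
Integrate over $s$. The right side becomes $\sum_i\psi_{q_i}(p_i)$. On the left, with an empty maximum read as $0$,
\[
\int_0^1r_j(S\cap T_s)\,ds=\max_{i\in S\cap J_j}\xi_i\le1-\prod_{i\in S\cap J_j}(1-\xi_i).
\]
The last expression has expectation $1-\prod_{i\in J_j}(1-p_i)$.
\end{proof}

\begin{lemma}\label{lem:value}
For every measurable $q:[0,1]\to[0,1]$ we have $\ex\min(1,D_q(0))\ge\best\int_0^1q(t)\,dt$.
\end{lemma}
\begin{proof}
Let $h(y)=\min(1,y)$, and let $g_\rho(y)=(h(y+\rho)-h(y))/\rho$. For $y\ge0$ this is nonincreasing in both $\rho$ and $y$. For $\mu:(0,1]\to[0,1]$, let $Y_\mu$ be the sum of the points of a Poisson process with intensity $\mu(\rho)\,d\rho/\rho$. The derivative of $\ex h(Y_\mu)$ in a direction $\nu$ is $\int_0^1\nu(\rho)\ex g_\rho(Y_\mu)\,d\rho$.

We first reduce to constant $q$. The variable $D_q(0)$ has the law of $Y_\mu$, where $\mu(\rho)$ is the measure of $\{t:1-q(t)<\rho\}$. Let $\epsilon=1-\int_0^1q$ and $\mu_\epsilon(\rho)=\ind[\rho>\epsilon]$. The difference $\mu-\mu_\epsilon$ has integral zero, is nonnegative below $\epsilon$, and is nonpositive above $\epsilon$. Since $g_\rho$ is nonincreasing in $\rho$, the derivative is nonnegative all along the segment from $\mu_\epsilon$ to $\mu$. Hence $\ex h(Y_\mu)\ge H(\epsilon)$, where $H(\epsilon)=\ex h(Y_{\mu_\epsilon})$.

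Next we show that $H$ is concave. Let $0<\epsilon<1$ and write $Y=Y_{\mu_\epsilon}$. This variable has no atom other than $0$. We have $-H'(\epsilon)=\ex g_\epsilon(Y)$, and so
\[
-H''(\epsilon)=\ex\Big[\partial_\epsilon g_\epsilon(Y)+\frac{g_\epsilon(Y)-g_\epsilon(Y+\epsilon)}{\epsilon}\Big].
\]
If $1-\epsilon<Y<1$, then $g_\epsilon(Y)=(1-Y)/\epsilon$ and $g_\epsilon(Y+\epsilon)=0$, so the bracket is zero. For almost all other $Y$, its first term is zero and its second is nonnegative. Thus $H$ is concave. It is continuous, with $H(0)=\best$ and $H(1)=0$, so $H(\epsilon)\ge(1-\epsilon)\best$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix the input, a time $t$ and a level $v$. Apply Lemma~\ref{lem:diamond} to each $J_j$, and then Lemma~\ref{lem:product} to each outcome of the vector $p(v)$. This gives
\[
\ex F_{\lambda(t)}(G_v)\ \ge\ \ex\sum_j\lambda_j(t)\Big(1-\prod_{i\in J_j}(1-p_i(v))\Big)\ \ge\ \ex\sum_i\psi_{q_i(t)}(p_i(v)).
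\]
So the integral in Lemma~\ref{lem:potential}, with $T=[n]$, has nonnegative expectation. Lemma~\ref{lem:value} bounds the remaining sum.
\end{proof}

\section{Special Cases and Limits of the Model}\label{sec:special}

\subsection{Matching with an Unknown Fixed Distribution}
Take $\lambda(t)$ constant and all requests single-slot. If the expected maximum matching has size at least $(1-\eta)n$, then Theorem~\ref{thm:main} shows that Ranking matches at least $(\best-\eta)n$ advertisers in expectation. For an arbitrary distribution and arbitrary vertex weights, Theorem~\ref{thm:general} gives the ratio $\best$ from $n$ numbers, whatever the support of the distribution.

\subsection{Guaranteed Delivery}
A contract for several impressions is a group of unit contracts. A page that shows at most $k$ ads, at most one per advertiser, and at most a given number per product category, is then a laminar matroid on the unit contracts. Theorem~\ref{thm:main} applies to any mixture of such pages and contract sizes, with no lower bound on the sizes.

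\subsection{Where $1-1/e$ Cannot be Beaten}
Each of the following changes to the model rules out every ratio above $1-1/e$, already for unit weights and single-slot requests. A request is \emph{private} if only one advertiser is eligible for it.
\begin{enumerate}[leftmargin=*]
\item \textbf{Comparing with the LP of the expected instance.} One advertiser with private requests at rate $1$ has LP value $1$, but receives a request only with probability $1-1/e$.

\item \textbf{Letting the adversary see the allocations.} Suppose that $f$ advertisers are unserved. The adversary sends requests eligible for all of them at rate $f$, and private requests for the served advertisers at a very high rate. Every such distribution has optimum $n-O(\sqrt n)$. The number $f$ falls at rate at most $f$, so its final expectation is at least $n/e$.

\item \textbf{Guaranteeing only the total optimum.} Take far more than $m$ advertisers, and let $M$ be the number that have appeared in some request. The adversary sends private requests for these $M$ at a very high rate. It also sends private requests for the others at total rate $m-M$, spread evenly. Every such distribution has optimum arbitrarily close to $m$. The profit is at most the final value of $M$, whose expectation is $(1-1/e)m$. So some promise about individual advertisers, as in Theorems~\ref{thm:main} and~\ref{thm:general}, is necessary.
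\end{enumerate}

\end{document}
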